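# A short proof of the Bardyla–Nyikos–Zdomskyy theorem on countably compact extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardyla, Nyikos and Zdomskyy proved that $\mathfrak b=\mathfrak s=\mathfrak c$ if and only if every regular first-countable space of weight $<\mathfrak c$ embeds densely in a regular first-countable countably compact space. We give a short, self-contained proof. The extension is found inside one fixed first-countable space, by maintaining a single condition on pairs of points. For the converse, one elementary construction handles both $\mathfrak b$ and $\mathfrak s$. The proof also works for Tychonoff spaces, which answers a question of the same authors.

## 1. Introduction

Regular, Tychonoff and zero-dimensional spaces are assumed to be $T_1$. A space is *countably compact* if every sequence in it has a cluster point. It is *feebly compact* if every locally finite family of open sets is finite.

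"Almost all" means all but finitely many. For $f,g\in\omega^\omega$, write $f\le^* g$ if $f(n)\le g(n)$ for almost all $n$. The least size of a $\le^*$-unbounded subset of $\omega^\omega$ is $\mathfrak b$. A set $S$ *splits* $A$ if $A\cap S$ and $A\setminus S$ are both infinite. A family of subsets of $\omega$ is *splitting* if every infinite $A\subseteq\omega$ is split by one of its members. The least size of such a family is $\mathfrak s$. Both cardinals lie between $\omega_1$ and $\mathfrak c=2^\omega$.

**Theorem 1** (Bardyla, Nyikos and Zdomskyy [2, Theorem 3.3]). *The following are equivalent.*

1. $\mathfrak b=\mathfrak s=\mathfrak c$.
2. *Every regular first-countable space of weight $<\mathfrak c$ embeds densely in a regular first-countable countably compact space.*
3. *Every regular first-countable space of cardinality $<\mathfrak c$ embeds densely in a regular first-countable countably compact space.*

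The implication 2 ⇒ 3 is immediate, since a first-countable space $X$ has weight at most $|X|+\omega$. We prove 1 ⇒ 2 in Section 2 and 3 ⇒ 1 in Section 3.

### Previous proofs

Soukup proved 1 ⇒ 3 in 2006 [7, Theorem 2.1]. Bardyla and Zdomskyy [3] derived assertion 3 from $\mathfrak b=\mathfrak c$ and the existence of a $P_{\mathfrak c}$-point. The version for weight and the converse are from [2].

The embedding proofs in [7] and [2] build a transfinite chain of spaces. Each step adds a point and redefines the basic neighbourhoods of the old points. One must check that the result is a regular topology, that it is compatible with the earlier ones, and that regularity survives at limit stages. Soukup tracks traces, closures, inclusions and disjointness of basic sets, and verifies the successor step by two arguments with three cases each. The proof in [2, Proposition 4.1] carries four inductive conditions, leaves their verification at successor steps to the reader, and uses a separate argument at limits.

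The converse in [2] uses two different spaces. For $\mathfrak b$ it uses a Mrówka space built from a well-ordered unbounded family. For $\mathfrak s$, following an idea credited to Dow, it uses a subspace of a space of van Douwen and Przymusiński [5].

### What is new

**The embedding.** We define one topology, before the recursion starts. The recursion only selects points, subject to one condition on pairs of points, called *coherence*. No neighbourhood is ever modified, so there are no compatibility conditions and limit stages need no argument. First countability and density are automatic, and the Hausdorff property plays no part until the last step.

The ambient space is a version of Banaschewski's space of open filters [1], and our notion of deciding is related to Bell's exact sequences [4]. From [7] and [2] we keep the recursion of length $\mathfrak c$ and the diagonal union (3) below, chosen using $\mathfrak b$ and $\mathfrak s$.

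**The converse.** One construction and one argument give both $\mathfrak b=\mathfrak c$ and $\mathfrak s=\mathfrak c$. As in [5] and [2], we code sets along almost disjoint families of columns. We discard the underlying real interval and let the columns be non-discrete. A single cluster point then yields both an unsplit set and a bounding function.

Small additions to these proofs, given in Section 4, yield the following.

**Theorem 2.**

(a) *If $\mathfrak b=\mathfrak s=\mathfrak c$, then every Tychonoff first-countable space of weight $<\mathfrak c$ embeds densely in a Tychonoff first-countable countably compact space. The same holds with "zero-dimensional" in place of "Tychonoff".*

(b) *There is a separable zero-dimensional first-countable space of cardinality $\min\{\mathfrak b,\mathfrak s\}$ that does not embed densely in any regular first-countable feebly compact space.*

The Tychonoff case of (a) answers [2, Question 3.9]. It was proved there assuming $\mathfrak b=\mathfrak c$ and a $P_{\mathfrak c}$-point, and we know of no earlier answer. By (b), the hypothesis of (a) is also necessary. Theorem 2 further implies the zero-dimensional and pseudocompact characterizations in [2, Theorems 3.4 and 3.10], without the Pixley–Roy and $\lambda$-set arguments used for the latter.

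Theorem 1 needs only the following textbook facts. We have $\mathfrak c^\omega=\mathfrak c$ and $\operatorname{cf}\mathfrak c>\omega$. There are $\mathfrak c$ infinite subsets of $\omega$ with pairwise finite intersections. First-countable countably compact spaces are sequentially compact, and sequential compactness is preserved by countable products [6, §3.10].

## 2. The embedding: 1 ⇒ 2

Let $X$ be a nonempty regular first-countable space with a base $\mathcal B$ of size $<\mathfrak c$.

### The space of nests

A *nest* is a sequence $p=(p_n)_{n\in\omega}$ of nonempty open subsets of $X$ with $p_0\supseteq p_1\supseteq\cdots$. Let $N$ be the set of all nests. For open $U\subseteq X$ put
$$[U]=\{p\in N: p_n\subseteq U\text{ for some }n\}.$$
Then $[X]=N$, $[\emptyset]=\emptyset$ and $[U]\cap[V]=[U\cap V]$. Give $N$ the topology with these sets as a base. It is first-countable, because the sets $[p_n]$ form a local base at $p$.

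For each $x\in X$ choose a nest $\hat x$ of members of $\mathcal B$ that is a local base at $x$ and satisfies $\overline{\hat x_{n+1}}\subseteq\hat x_n$. Then $\hat x\in[U]$ if and only if $x\in U$. Hence $x\mapsto\hat x$ is a homeomorphism of $X$ onto a dense subspace $\hat X$ of $N$. In particular, $|X|\le|\mathcal B|^\omega\le\mathfrak c$.

The *links* of a nest $p$ are the pairs of sets $(p_m,p_n)$ with $m<n$. The links of a set $P\subseteq N$ are the links of its members. A set $W\subseteq X$ *decides* a pair $(U,V)$ if
$$W\subseteq U\quad\text{or}\quad W\cap V=\emptyset.$$
A nest decides $(U,V)$ if one of its terms does, in which case all later terms do too. Every nest decides its own links.

Call $P\subseteq N$ **coherent** if every member of $P$ decides every link of $P$. The set $\hat X$ is coherent: if $(U,V)$ is one of its links, then every $x\in X$ lies in $U$ or in $X\setminus\overline V$.

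If $P$ is coherent, then
$$P\cap\overline{[V]}\subseteq[U]\qquad\text{for every link }(U,V)\text{ of }P.\tag{1}$$
Indeed, if $r\in P\setminus[U]$, then some $r_k$ misses $V$, so the neighbourhood $[r_k]$ of $r$ misses $[V]$. Applying (1) to the links $(p_n,p_{n+1})$ shows that every point of the subspace $P$ has a base of closed neighbourhoods.

### Adding a cluster point

**Lemma 3.** *Let $P\subseteq N$ be coherent and have fewer than $\min\{\mathfrak b,\mathfrak s\}$ links. Then every sequence $(p^i)_{i\in\omega}$ in $P$ has a cluster point $q\in N$ such that $P\cup\{q\}$ is coherent.*

*Proof.* We may assume that no member of $P$ is a cluster point of the sequence.

For each link $\ell$ of $P$, choose $f_\ell\in\omega^\omega$ such that $p^i_{f_\ell(i)}$ decides $\ell$ for every $i$. There are fewer than $\mathfrak b$ links, so some $f$ satisfies $f_\ell\le^*f$ for all $\ell$. Put $W_i=p^i_{f(i)}$. Each link $(U,V)$ of $P$ is decided by $W_i$ for almost all $i$. There are fewer than $\mathfrak s$ links, so some infinite $A\subseteq\omega$ is split by none of the corresponding sets $\{i:W_i\subseteq U\}$. Thus, for each link $(U,V)$ of $P$,
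$$W_i\subseteq U\text{ for almost all }i\in A,\quad\text{or}\quad W_i\cap V=\emptyset\text{ for almost all }i\in A.\tag{2}$$

Define a nest $q$ by
$$q_n=\bigcup\{p^i_{f(i)+n}: i\in A,\ i\ge n\}.\tag{3}$$
We have $p^i\in[q_n]$ for all $i\in A$ with $i\ge n$, so $q$ is a cluster point of the sequence. Since $q_n\subseteq\bigcup\{W_i:i\in A,\ i\ge n\}$, it follows from (2) that $q$ decides every link of $P$.

It remains to show that each $r\in P$ decides each link $(q_m,q_n)$. Since $r$ is not a cluster point, some $[r_j]$ contains $p^i$ for only finitely many $i$. As $W_i\subseteq r_j$ implies $p^i\in[r_j]$, the first alternative in (2) fails for the link $(r_j,r_{j+1})$. So $r_{j+1}$ misses $p^i_{f(i)+n}$ for almost all the indices $i$ in (3). For each of the finitely many remaining indices, $r$ decides the link $(p^i_{f(i)+m},\,p^i_{f(i)+n})$ of $P$. Choose $k>j$ such that $r_k$ decides all these links. Then either $r_k\subseteq p^i_{f(i)+m}\subseteq q_m$ for one of these $i$, or $r_k\cap q_n=\emptyset$. ∎

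### The extension

Assume $\mathfrak b=\mathfrak s=\mathfrak c$, and take $X$ to be disjoint from the ordinal $\mathfrak c$. List all sequences in $X\cup\mathfrak c$ as $(\sigma_\alpha)_{\alpha<\mathfrak c}$, with each sequence occurring $\mathfrak c$ times. We choose nests $\hat\alpha$ for $\alpha<\mathfrak c$, not necessarily distinct, so that the sets
$$P_\alpha=\{\hat y:y\in X\cup\alpha\}\qquad(\alpha\le\mathfrak c)$$
are coherent. We know that $P_0=\hat X$ is coherent. Coherence involves only two nests at a time, so it persists at limits.

At stage $\alpha<\mathfrak c$, the set $P_\alpha$ has at most $|\mathcal B|^2+|\alpha|\cdot\omega<\mathfrak c$ links, although it may have $\mathfrak c$ members. If $\sigma_\alpha=(y_i)_{i\in\omega}$ lies in $X\cup\alpha$, let $\hat\alpha$ be a cluster point of $(\widehat{y_i})_{i\in\omega}$ given by Lemma 3. Otherwise let $\hat\alpha$ be any member of $P_\alpha$.

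Since $\operatorname{cf}\mathfrak c>\omega$, every sequence in $X\cup\mathfrak c$ lies in $X\cup\alpha$ for all large $\alpha<\mathfrak c$, and so is treated at some stage. Hence $P=P_{\mathfrak c}$ is countably compact.

Finally, call two points of $P$ equivalent if they have the same neighbourhoods. Distinct points of $\hat X$ are inequivalent, so we can choose a set $Y$ of representatives with $\hat X\subseteq Y\subseteq P$. The space $Y$ is $T_0$ and has bases of closed neighbourhoods, so it is Hausdorff and regular. It is countably compact, because a cluster point can be replaced by its representative. It is first-countable and contains $\hat X$ densely, because the same is true of $N$. This proves 1 ⇒ 2. ∎

## 3. The converse: 3 ⇒ 1

Let $\mathcal S$ be a family of infinite subsets of $\omega$, and let $F\subseteq\omega^\omega$ be a family of nondecreasing functions. We construct a zero-dimensional first-countable space $X$ of cardinality $|\mathcal S|+|F|+\omega$ with the following property.

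> If $X$ is a subspace of a regular first-countable countably compact space, then $\mathcal S$ is not splitting and $F$ is bounded.

Every function lies below a nondecreasing one. So assertion 3 will imply that no family of size $<\mathfrak c$ is splitting or unbounded, which is assertion 1.

### The space

Let $C$ be a countable dense subset of the Cantor space $2^\omega$. Put $D=\omega\times C$ and $D_i=\{i\}\times C$, where $\omega$ is discrete. Let $\mathcal E$ consist of the following clopen subsets of $D$:
$$E_S=S\times C\quad(S\in\mathcal S),\qquad E_f=\{(i,u)\in D:u(f(i))=0\}\quad(f\in F).$$
Choose infinite sets $a_E\subseteq\omega$, for $E\in\mathcal E$, with pairwise finite intersections.

The space $X$ consists of the product $\omega\times D$, as an open subspace, and one new point $x_E$ for each $E\in\mathcal E$. A local base at $x_E$ is given by
$$B_m(E)=\{x_E\}\cup\big((a_E\setminus m)\times E\big),\qquad m\in\omega.$$
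The set $B_m(E)$ misses $\{t\}\times D$ when $m>t$. For $E'\ne E$, it misses $B_0(E')$ when $m$ is large. Hence the sets $B_m(E)$ and the sets $\{t\}\times K$, with $K$ clopen in $D$, are clopen in $X$. They form a base and separate points. So $X$ is zero-dimensional and first-countable.

### The argument

Suppose that $X$ is a subspace of a regular first-countable countably compact space $Z$. Consider the continuous map
$$e:D\to Z^\omega,\qquad e(d)=\big((t,d)\big)_{t\in\omega}.$$
We claim that
$$e[E]\text{ and }e[D\setminus E]\text{ have disjoint closures, for every }E\in\mathcal E.\tag{4}$$
The point $x_E$ is not in the closure of $X\setminus B_0(E)$. By regularity, there is $m$ such that $B_m(E)$ and $X\setminus B_0(E)$ have disjoint closures in $Z$. For any $t\in a_E\setminus m$, the $t$-th projection maps $e[E]$ into the first of these sets and $e[D\setminus E]$ into the second. This proves (4).

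The space $Z^\omega$ is first-countable and sequentially compact. Fix $u\in C$, and let $z$ be a cluster point of $(e(i,u))_{i\in\omega}$. Then
$$\text{every neighbourhood of }z\text{ meets }e[D_i]\text{ for infinitely many }i.\tag{5}$$

Let $(O_n)_{n\in\omega}$ be a decreasing open local base at $z$. By (5) and continuity, there are $i_0<i_1<\cdots$ and finite binary strings $s_n$ such that $e$ maps
$$V_n=\{i_n\}\times\{v\in C:v\text{ extends }s_n\}$$
into $O_n$. For each $E\in\mathcal E$, by (4), some $O_n$ misses $e[E]$ or $e[D\setminus E]$. Therefore
$$V_n\subseteq E\text{ for almost all }n,\quad\text{or}\quad V_n\cap E=\emptyset\text{ for almost all }n.$$

For $E=E_S$, this says that $S$ does not split $\{i_n:n\in\omega\}$. So $\mathcal S$ is not splitting.

For $E=E_f$, it implies that, for almost all $n$, all $v\in C$ extending $s_n$ have the same digit at position $f(i_n)$. Since $C$ is dense, this forces $|s_n|>f(i_n)\ge f(n)$. So the function $n\mapsto|s_n|$ bounds $F$.

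This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### Part (a): zero-dimensional spaces

Take $\mathcal B$ to consist of clopen sets, and allow $m=n$ in the definition of a link. Every link $(U,V)$ of $\hat X$ still satisfies $\overline V\subseteq U$, so $\hat X$ is coherent. Lemma 3 and the recursion apply without change. By (1), applied to the link $(p_n,p_n)$, each basic neighbourhood $Y\cap[p_n]$ of a point $p\in Y$ is clopen in $Y$.

### Part (a): Tychonoff spaces

Index nests by the nonnegative rationals instead of by $\omega$. The links are still the pairs $(p_m,p_n)$ with $m<n$, so each nest has countably many links.

We first choose the nests $\hat x$. For each $(U,V)\in\mathcal B^2$, fix a continuous $h_{U,V}:X\to[0,1]$ equal to $1$ on $V$ and to $0$ outside $U$, if such a function exists. If $x\in U\in\mathcal B$, then it exists for every sufficiently small $V\in\mathcal B$ containing $x$. Indeed, take a continuous $g:X\to[0,1]$ with $g(x)=1$ that vanishes outside $U$, and use $\min\{1,2g\}$.

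So each $x$ has a local base $(U_k)_{k\in\omega}$ in $\mathcal B$ for which every $h_{U_k,U_{k+1}}$ is defined. Put
$$\hat x_{k+\rho}=\{y\in X:h_{U_k,U_{k+1}}(y)>\rho\}\qquad(k\in\omega,\ \rho\in\mathbb Q\cap[0,1)).$$
Then $\overline{U_{k+1}}\subseteq\hat x_{k+\rho}\subseteq U_k$. Together with the continuity of the functions, this shows that $\hat x$ is a local base at $x$ and that $\overline{\hat x_n}\subseteq\hat x_m$ whenever $m<n$. Thus $\hat X$ is coherent. Each term is determined by a pair in $\mathcal B^2$ and a rational, so $\hat X$ has fewer than $\mathfrak c$ links.

Lemma 3 holds with the same proof. The functions $f_\ell$ can still be taken integer-valued, and (3) defines $q_n$ for every rational $n\ge0$. The recursion gives a regular first-countable countably compact space $Y$ containing $\hat X$ densely.

Let $p\in Y$ and $k\in\omega$. Put $G_\rho=Y\cap[p_{k+\rho}]$ for rational $\rho\in[0,1]$. By (1), $\operatorname{cl}_Y G_{\rho'}\subseteq G_\rho$ whenever $\rho<\rho'$. As in Urysohn's lemma, the function
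$$y\mapsto\sup\big(\{0\}\cup\{\rho:y\in G_\rho\}\big)$$
is therefore continuous on $Y$. It equals $1$ at $p$ and vanishes outside $[p_k]$. Hence $Y$ is Tychonoff.

### Part (b)

Let $X$ be the space of Section 3, with the following data. If $\mathfrak s\le\mathfrak b$, take $\mathcal S$ splitting of size $\mathfrak s$ and $F=\emptyset$. Otherwise take $F$ unbounded of size $\mathfrak b$ and $\mathcal S=\emptyset$. Then $|X|=\min\{\mathfrak b,\mathfrak s\}$, and the countable set $\omega\times D$ is dense in $X$.

Suppose that $X$ is dense in a regular first-countable feebly compact space $Z$. Section 3 used countable compactness only to find a point $z\in Z^\omega$ satisfying (5). So finding such a point will give a contradiction.

Let $e_t:D\to Z^t$ consist of the first $t$ coordinates of $e$. It suffices to choose $z_0,z_1,\ldots\in Z$ so that, for each $t$, every neighbourhood of $(z_j)_{j<t}$ meets $e_t[D_i]$ for infinitely many $i$. For $t=0$ this is trivial.

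Given $(z_j)_{j<t}$, take a decreasing open local base $(O_n)$ at this point of $Z^t$. Choose $i_0<i_1<\cdots$ such that the sets $V_n=D_{i_n}\cap e_t^{-1}[O_n]$ are nonempty. Write $\{t\}\times V_n=X\cap G_n$ with $G_n$ open in $Z$. The sets $G_n$ are distinct, so feeble compactness gives a point $z_t$ whose every open neighbourhood $O$ meets infinitely many of them. By density, $O$ meets $\{t\}\times V_n$ for infinitely many $n$. Hence each $O_m\times O$ meets $e_{t+1}[D_{i_n}]$ for infinitely many $n$, as required. ∎

## References

[1] B. Banaschewski, *Extensions of topological spaces*, Canad. Math. Bull. 7 (1964), 1–22.

[2] S. Bardyla, P. Nyikos and L. Zdomskyy, *Countably compact extensions and cardinal characteristics of the continuum*, J. Symb. Log., published online 2025, doi:10.1017/jsl.2025.13. Numbering follows arXiv:2404.09004.

[3] S. Bardyla and L. Zdomskyy, *On regular separable countably compact $\mathbb R$-rigid spaces*, Israel J. Math. (2023); arXiv:2007.12171.

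[4] M. G. Bell, *First countable pseudocompactifications*, Topology Appl. 21 (1985), 159–166.

[5] E. K. van Douwen and T. C. Przymusiński, *First countable and countable spaces all compactifications of which contain $\beta N$*, Fund. Math. 102 (1979), 229–234.

[6] R. Engelking, *General Topology*, 2nd ed., Heldermann, Berlin, 1989.

[7] L. Soukup, *Nagata's conjecture and countably compactifications in generic extensions*, arXiv:math/0610432 (2006).
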